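\documentclass{amsart}

\usepackage{amssymb,mathtools,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The generalized Suzuki curve by elementary means]{An elementary determination of the Zeta function and the automorphism group of the generalized Suzuki curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borges and Coutinho computed the numbers of rational points, the L-polynomials, and the automorphism group of the curve
$$
Y^{q}-Y=X^{q_{0}}(X^{q}-X),
$$
where $q_{0}=p^{t}$, $q=p^{2t-1}$, and $p$ is an odd prime. Short proofs of these results are given. One determinant counts the points over the extensions of degree prime to $p$, and these counts force the whole Zeta function. The automorphism group is found with the residue theorem, without any classification result, and the exceptional case $t=1$ is included.
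\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent The number of $\F_{q^{n}}$-rational points on a curve of genus $g$ over $\F_{q}$ differs from $q^{n}+1$ by at most $2gq^{n/2}$, and the curve is called $\F_{q^{n}}$-maximal when this number is $q^{n}+1+2gq^{n/2}$. Exact values for all $n$ are known only for special families, which often have many automorphisms. The Suzuki curve in characteristic two is a standard example \cite{HS}.

Its counterpart in odd characteristic is defined as follows. Let $p$ be an odd prime and $t$ a positive integer, and put $m=2t-1$, $q_{0}=p^{t}$, and $q=p^{m}$. The generalized Suzuki curve $\X$ is the nonsingular projective model over $\F_{q}$ of
\begin{equation}\label{eq:curve}
Y^{q}-Y=X^{q_{0}}(X^{q}-X),
\end{equation}
and its genus is $g=q_{0}(q-1)/2$. The Zeta function and the automorphism group of $\X$ were determined by Borges and Coutinho \cite{BC}, and later work on this curve \cite{KT}, \cite{TS} quotes them from there.\footnote{All references to \cite{BC} are to the arXiv version.}

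In \cite{BC}, the L-polynomial is factored through the quotients of degree $p$, whose points are counted up to sign using \cite{Bouw}. When $p\mid n$, the sign comes from a further quotient constructed in \cite{Bouw}, together with Serre's covering theorem. When $p\nmid n$, it comes from a theorem of McGuire and Y{\i}lmaz on supersingular curves. A separate argument then recovers the Frobenius eigenvalues. The automorphism group is deduced from the classification of curves with a large wild point stabilizer \cite[Theorem 11.140]{HKT}. Two general tools for the quotients of degree $p$ have appeared since. Takeuchi and Tsushima \cite{TT} express Frobenius eigenvalues as Gauss sums by means of Heisenberg groups and $\ell$-adic cohomology. Chen \cite{Chen} finds the invariants of trace forms with coefficients in the ground field, in every degree, by studying minors of circulant matrices and lifting them to cyclotomic integers.

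The purpose of this note is to show that none of these tools is needed for $\X$. There are three steps.
\begin{enumerate}
\item[1.] For $p\nmid n$, the relevant quadratic form is nondegenerate on the orthogonal complement of $\F_{q}$ in $\F_{q^{n}}$. Its determinant gives the number of points, sign included.
\item[2.] For $p\mid n$, nothing has to be counted. The first step, together with the fact that the L-polynomial is a polynomial of degree $2g$, determines all Frobenius eigenvalues.
\item[3.] An explicit regular differential shows that $q$ is a Weierstrass gap at every affine point. Hence no automorphism moves the point at infinity.
\end{enumerate}

Several ingredients have precedents. In the first step, the rescaling of $X$ and the factorization \eqref{eq:E} correspond to Lemma 3.3 and to the polynomial $E_{R}$ of \cite{BC}, and determinants of similar forms are evaluated in \cite{BO} and \cite{Chen}. The second step rests on Lemma \ref{lem:rigid}, a variant of a theorem of Ahmadi, McGuire, and Rojas-Le\'on \cite{AMR}. Their hypothesis that the $p$-th powers of the roots be distinct fails for $\X$, and is replaced here by a weaker one. For the third step, exhibiting gaps by regular differentials is classical. See \cite{BMZ} for the Weierstrass semigroups of the Suzuki curve, and \cite{BMV} for the use of semigroups in finding an automorphism group. Lemma \ref{lem:affine} uses the argument of Lewittes' bound \cite{Lewittes}, which is applied in the same way in \cite{KT}.

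Write $\eta$ for the Legendre symbol modulo $p$, with $\eta(0)=0$, and set
$$
\varepsilon\coloneqq\eta(-1),\qquad \zeta\coloneqq e^{2\pi\mathbf{i}/p},\qquad
\tau\coloneqq\begin{cases}p^{1/2},&\text{if }\varepsilon=1,\\ \mathbf{i}p^{1/2},&\text{if }\varepsilon=-1.\end{cases}
$$
The first two results to be proved are Theorems 1.1 and 1.2 of \cite{BC}.

\begin{theorem}\label{thm:points}
For every $n\geqslant1$, the number $\N_{q^{n}}(\X)$ of $\F_{q^{n}}$-rational points satisfies
$$
\N_{q^{n}}(\X)-(q^{n}+1)=\begin{cases}
0,&\text{if $p\mid n$ and $n$ is odd},\\
-\varepsilon^{n/2}\cdot2gq^{n/2},&\text{if $p\mid n$ and $n$ is even},\\
\varepsilon^{(n-1)/2}\eta(n)\cdot2gq^{n/2}p^{-1/2},&\text{if $p\nmid n$ and $n$ is odd},\\
0,&\text{if $p\nmid n$ and $n$ is even}.
\end{cases}
$$
Thus $\X$ is $\F_{q^{n}}$-maximal exactly when $p\equiv3\pmod 4$ and $n$ is an odd multiple of $2p$.
\end{theorem}

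\begin{theorem}\label{thm:L}
Denote by $\mathcal{M}_{p}$ the minimal polynomial of $-\zeta/\tau$ over $\mathbb{Q}$. Then
\begin{equation}\label{eq:L}
L_{\X/\F_{q}}(T)=\Big(p^{p-1}(qT^{2}-\varepsilon)\,\mathcal{M}_{p}(p^{t-1}T)^{2}\Big)^{g/p},
\end{equation}
and, for every $n\geqslant 1$,
$$
L_{\X/\F_{q^{n}}}(T)=\begin{cases}
(q^{n}T^{2}-\varepsilon)^{g},&\text{if $p\mid n$ and $n$ is odd},\\
(q^{n/2}T-\varepsilon^{n/2})^{2g},&\text{if $p\mid n$ and $n$ is even},\\
L_{\X/\F_{q}}\big(\eta(n)(\varepsilon q)^{(n-1)/2}\,T\big),&\text{if $p\nmid n$ and $n$ is odd},\\
(q^{np/2}T^{p}-\varepsilon^{n/2})^{2g/p},&\text{if $p\nmid n$ and $n$ is even}.
\end{cases}
$$
\end{theorem}

For $t\geqslant2$, the third result is Theorem 1.3 of \cite{BC}. That theorem is also asserted for $t=1$, where it is false: Tafazolian and da Silva \cite[Section 5]{TS} observed that the group then contains a subgroup of order $p^{3}$ (see also \cite{AK} for related plane curves). The statement below covers both cases. Let $x,y$ be the coordinate functions in \eqref{eq:curve}, and put
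$$
\mathcal{B}\coloneqq\begin{cases}\F_{q},&\text{if }t\geqslant2,\\ \{\beta\in\overline{\F_{q}}:\beta^{p}-\beta\in\F_{p}\},&\text{if }t=1.\end{cases}
$$

\begin{theorem}\label{thm:aut}
The automorphisms of $\X$ over $\overline{\F_{q}}$ are precisely the maps
\begin{equation}\label{eq:maps}
(x,y)\mapsto(\alpha x+\beta,\ \alpha\beta^{q_{0}}x+\alpha^{q_{0}+1}y+\gamma)
\end{equation}
with $\alpha\in\F_{q}^{\ast}$, $\beta\in\mathcal{B}$, and $\gamma^{q}-\gamma=\beta^{q_{0}}(\beta^{q}-\beta)$. Those with $\alpha=1$ form the Sylow $p$-subgroup $\mathbb{G}$, those with $\beta=\gamma=0$ form a cyclic group $\mathbb{H}$, and $\Aut(\X)=\mathbb{G}\rtimes\mathbb{H}$. If $t\geqslant2$, then $\beta$ and $\gamma$ run over $\F_{q}$, and the group has order $q^{2}(q-1)$. If $t=1$, it has order $p^{3}(p-1)$.
\end{theorem}

Section \ref{sec:prelim} collects the standard facts that are used. The three theorems are proved in Sections \ref{sec:points}, \ref{sec:L}, and \ref{sec:aut}, and Section \ref{sec:remarks} contains an example and two remarks.

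\medskip
\begin{center}
\textbf{Notation}
\end{center}

\begin{itemize}
\item $K\coloneqq\overline{\F_{q}}$ and $f(X)\coloneqq X^{q_{0}}(X^{q}-X)$.
\item $r\coloneqq p^{t-1}$, so that $q_{0}=pr$, $q=rq_{0}$, and $q_{0}^{2}=pq$.
\item $\theta\coloneqq r\tau$, so that $\tau^{2}=\varepsilon p$ and $\theta^{2}=\varepsilon q$.
\item $\wp(w)\coloneqq w^{p}-w$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{L-Polynomials}

A curve $\mathcal{Y}$ of genus $g$ over $\F_{q}$ has $2g$ Frobenius eigenvalues $\omega_{1},\ldots,\omega_{2g}\in\mathbb{C}^{\ast}$. For all $n\geqslant1$, they satisfy
\begin{equation}\label{eq:zeta}
\N_{q^{n}}(\mathcal{Y})=q^{n}+1-\sum_{i}\omega_{i}^{n}\qquad\text{and}\qquad L_{\mathcal{Y}/\F_{q^{n}}}(T)=\prod_{i}(1-\omega_{i}^{n}T);
\end{equation}
see \cite[Theorem 5.1.15 and Corollary 5.1.16]{Sti}.

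\subsection{Gauss Sums}

By Gauss's evaluation \cite[Theorem 5.15]{LN},
\begin{equation}\label{eq:gauss}
\sum_{k\in\F_{p}}\eta(k)\zeta^{nk}=\eta(n)\tau\qquad\text{for all }n\in\mathbb{Z}.
\end{equation}
For $p\nmid n$, the left side equals $\sum_{v\in\F_{p}}\zeta^{nv^{2}}$. Hence, if $Q$ is a quadratic form on $\F_{p}^{d}$ with determinant $\Delta\neq0$, diagonalizing $Q$ gives
\begin{equation}\label{eq:form}
\sum_{v\in\F_{p}^{d}}\zeta^{Q(v)}=\eta(\Delta)\tau^{d}.
\end{equation}

\subsection{The Curve $\X$}\label{sub:curve}

Call a polynomial in $K[x]$ \emph{reduced} if all its exponents are prime to $p$. Modulo $\wp(K(x))$, every polynomial is congruent to exactly one reduced polynomial. It is obtained by repeatedly replacing $cx^{pi}$ with $c^{1/p}x^{i}$, and deleting the constant term. The next proposition is known (see \cite{GS}), and its short proof is recalled for completeness.

\begin{proposition}\label{prop:curve}
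The extension $K(x,y)/K(x)$ has degree $q$. It is totally ramified over the pole of $x$ and unramified elsewhere, and $2g=q_{0}(q-1)$. The reduced polynomials lying in $\wp(K(x,y))$ are exactly
$$
f_{a}(x)\coloneqq ax^{r+1}-a^{q_{0}}x^{q_{0}+1},\qquad a\in\F_{q}.
$$
\end{proposition}

\begin{proof}
For $a\in\F_{q}$, one has $\wp\big(\sum_{i=0}^{m-1}(a^{q_{0}}y)^{p^{i}}\big)=a^{q_{0}}f(x)$, and the reduced form of this polynomial is $f_{a}$. The $f_{a}$ form a group of order $q$, while $[K(x,y):K(x)]\leqslant q$. By Artin--Schreier theory, $K(x,y)$ is therefore the elementary abelian extension of degree $q$ attached to this group, which proves the first and last assertions.

Each of the $(q-1)/(p-1)$ subextensions of degree $p$ has an equation $\wp(w)=f_{a}$ with $a\neq0$. So it is ramified exactly at the pole of $x$ and has genus $(p-1)q_{0}/2$ \cite[Proposition 3.7.8]{Sti}. This gives the assertion on ramification. Finally, the genus of an elementary abelian $p$-extension of $K(x)$ is the sum of the genera of its subextensions of degree $p$ \cite[Theorem 2.1]{GS}.
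\end{proof}

Thus $x$ has a single pole $Q_{\infty}\in\X(\F_{q})$, of order $q$. The affine curve \eqref{eq:curve} is nonsingular, so its points are the remaining points of $\X$. At each such point $P$, the function $x-x(P)$ is a local parameter, and $dx$ has neither a zero nor a pole. Hence
\begin{equation}\label{eq:dx}
\operatorname{div}(dx)=(2g-2)Q_{\infty}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:points}}\label{sec:points}

\subsection{The Case $p\nmid n$}

In these degrees the points can be counted by linear algebra.

\begin{lemma}\label{lem:count}
If $p\nmid n$, then
$$
\N_{q^{n}}(\X)-(q^{n}+1)=\begin{cases}q(q-1)\,\eta(n)(\varepsilon q)^{(n-1)/2},&\text{if $n$ is odd},\\ 0,&\text{if $n$ is even}.\end{cases}
$$
\end{lemma}

\begin{proof}
Equip the $\F_{p}$-space $V=\F_{q^{n}}$ with the form $\langle u,v\rangle=\Tr_{V/\F_{p}}(uv)$. The map $F:v\mapsto v^{p}$ is an isometry. On $\F_{q}$, the form is $n\Tr_{\F_{q}/\F_{p}}(uv)$, which is nondegenerate because $p\nmid n$. Hence $V=\F_{q}\oplus W$, where $W\coloneqq\F_{q}^{\perp}=(F^{m}-1)V$ is $F$-stable and has dimension $d=m(n-1)$.

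For $c\in V$, the equation $Y^{q}-Y=c$ has $\sum_{a\in\F_{q}}\zeta^{\langle a,c\rangle}$ solutions in $V$. Therefore
$$
\N_{q^{n}}(\X)-(q^{n}+1)=\sum_{a\in\F_{q}^{\ast}}S(a),\qquad\text{where }S(a)\coloneqq\sum_{v\in V}\zeta^{\langle a,f(v)\rangle}.
$$
The number $\gcd(q_{0}+1,q-1)$ divides $(q_{0}^{2}-1)-p(q-1)=p-1$, and $q_{0}+1\equiv2\pmod{p-1}$, so this number is $2$. Since $f(\lambda v)=\lambda^{q_{0}+1}f(v)$ for $\lambda\in\F_{q}^{\ast}$, the sum $S(a)$ depends only on whether $a$ is a square in $\F_{q}$. A nonsquare $\nu\in\F_{p}$ remains a nonsquare in $\F_{q}$, as $m$ is odd. Thus
\begin{equation}\label{eq:two}
\N_{q^{n}}(\X)-(q^{n}+1)=\frac{q-1}{2}\big(S(2)+S(2\nu)\big).
\end{equation}

Next, $\langle2,f(v)\rangle=2\langle F^{t}v,F^{m}v-v\rangle=\langle v,Ev\rangle$ for the self-adjoint operator
\begin{equation}\label{eq:E}
E\coloneqq F^{t-1}+F^{1-t}-F^{t}-F^{-t}=-F^{-t}(1-F)(1-F^{m}),
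\end{equation}
which kills $\F_{q}$ and preserves $W$. By the normal basis theorem, the characteristic polynomial of $F$ on $W$ is
$$
\chi(T)=\frac{T^{mn}-1}{T^{m}-1}=\prod_{\xi^{n}=1,\ \xi\neq1}(T^{m}-\xi).
$$
On $W$, it follows that
$$
\det(-F)=\chi(0)=1,\quad\det(1-F)=\chi(1)=n,\quad\det(1-F^{m})=\prod_{\xi}(1-\xi)^{m}=n^{m}.
$$
So the form $\langle v,Ev\rangle$ on $W$ has determinant $\Delta=D\cdot\det(E|_{W})\neq0$, where $D$ is the determinant of $\langle\,,\rangle$ on $W$. By \eqref{eq:form},
$$
S(2)=q\,\eta(\Delta)\tau^{d}\qquad\text{and}\qquad S(2\nu)=(-1)^{d}S(2).
$$
If $n$ is even, then $d$ is odd and \eqref{eq:two} vanishes.

Let $n$ be odd. Then $d$ is even, and $\det(E|_{W})=n^{m+1}$ is a square. The trace form of an extension of $\F_{p}$ of odd degree also has square determinant. Indeed, in a basis $(e_{i})$ this determinant is the square of $\det(e_{i}^{p^{j}})$, which lies in $\F_{p}$ because the Frobenius map permutes the columns by a cycle of odd length. Applying this to $V$ and to $\F_{q}$ in the decomposition $V=\F_{q}\oplus W$ shows that $n^{m}D$ is a square. Hence $\eta(\Delta)=\eta(n)$. As $\tau^{d}=(\varepsilon q)^{(n-1)/2}$, the result follows from \eqref{eq:two}.
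\end{proof}

\subsection{The Frobenius Eigenvalues}

The degrees divisible by $p$ are supplied by the following observation (compare \cite{AMR}).

\begin{lemma}\label{lem:rigid}
Let $\Omega$ and $\Omega'$ be finite multisets in $\mathbb{C}^{\ast}$ of the same size, whose $n$-th power sums agree for all $n\geqslant1$ prime to $p$. If $\Omega$ contains no complete coset of the group $\langle\zeta\rangle$, then $\Omega'=\Omega$.
\end{lemma}

\begin{proof}
Put $R(T)=\prod_{\omega\in\Omega'}(1-\omega T)\big/\prod_{\omega\in\Omega}(1-\omega T)$. By hypothesis, $\log R(T)$ is a power series in $T^{p}$, so $R(\zeta T)=R(T)$. The inverses of the poles of $R$ thus form a union of cosets of $\langle\zeta\rangle$ contained in $\Omega$, and this union must be empty. Hence $R$ is a polynomial. It has degree $0$ and $R(0)=1$, so $R=1$.
\end{proof}

Note that $g/p=r(q-1)/2$ is an integer.

\begin{proposition}\label{prop:eigen}
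The multiset of Frobenius eigenvalues of $\X$ over $\F_{q}$ consists of the numbers
$$
s\zeta^{-k}\theta\quad\text{with multiplicity}\quad\frac{g}{p}\big(1-s\eta(k)\big),\qquad\text{for }s=\pm1\text{ and }k\in\F_{p}.
$$
\end{proposition}

\begin{proof}
Call the displayed multiset $\Omega$. It has $2g$ elements and lies in the two distinct cosets $s\theta\langle\zeta\rangle$. It contains neither of them completely, because the multiplicity is zero when $\eta(k)=s$. Its $n$-th power sum is
$$
\frac{2g}{p}\theta^{n}\sum_{k}\zeta^{-nk}\quad\text{for even }n,\qquad-\frac{2g}{p}\theta^{n}\sum_{k}\eta(k)\zeta^{-nk}\quad\text{for odd }n.
$$
Using \eqref{eq:gauss}, $\frac{2g}{p}\tau=(q-1)\theta$, and $\theta^{2}=\varepsilon q$, this becomes
\begin{equation}\label{eq:sums}
-\sum_{\omega\in\Omega}\omega^{n}=\begin{cases}
q(q-1)\,\eta(n)(\varepsilon q)^{(n-1)/2},&\text{if $n$ is odd},\\
0,&\text{if $n$ is even and $p\nmid n$},\\
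-2g(\varepsilon q)^{n/2},&\text{if $n$ is even and $p\mid n$}.
\end{cases}
\end{equation}
By \eqref{eq:zeta} and Lemma \ref{lem:count}, the Frobenius eigenvalues have the same power sums as $\Omega$ whenever $p\nmid n$. Lemma \ref{lem:rigid} completes the proof.
\end{proof}

\subsection{Conclusion}

By Proposition \ref{prop:eigen}, the right side of \eqref{eq:sums} equals $\N_{q^{n}}(\X)-(q^{n}+1)$ for every $n$. This is the formula of Theorem \ref{thm:points}, since $q(q-1)=2gq^{1/2}p^{-1/2}$, and $\eta(n)=0$ for $p\mid n$. The value $2gq^{n/2}$ occurs exactly when $2p\mid n$ and $\varepsilon^{n/2}=-1$, which is the criterion for maximality.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:L}}\label{sec:L}

Proposition \ref{prop:eigen} says that
$$
L_{\X/\F_{q}}(T)=\bigg((1-\varepsilon qT^{2})\prod_{k=1}^{p-1}\big(1+\eta(k)\zeta^{-k}\theta T\big)^{2}\bigg)^{g/p},
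$$
so it only remains to match the notation. By \eqref{eq:gauss}, the conjugates of $-\zeta/\tau$ over $\mathbb{Q}$ are the $p-1$ distinct numbers $-\eta(k)\zeta^{k}/\tau$ with $k\neq 0$. The square of their product is $p^{-(p-1)}$. Hence
$$
p^{p-1}\mathcal{M}_{p}(rT)^{2}=\prod_{k=1}^{p-1}\big(1+\eta(k)\zeta^{-k}\theta T\big)^{2}.
$$
Also $(-\varepsilon)^{g/p}=1$, because $g/p=r(q-1)/2$ is even when $\varepsilon=1$. This proves \eqref{eq:L}.

Over $\F_{q^{n}}$, the eigenvalue $s\zeta^{-k}\theta$ is replaced by its $n$-th power.
\begin{itemize}
\item If $n$ is even, each $k$ contributes $\zeta^{-nk}\theta^{n}$ with multiplicity $2g/p$. The L-polynomial is $(1-\theta^{n}T)^{2g}$ for $p\mid n$, and $(1-\theta^{np}T^{p})^{2g/p}$ for $p\nmid n$. These are the stated expressions, as $\theta^{n}=\varepsilon^{n/2}q^{n/2}$ and both exponents are even.
\item If $n$ is odd and $p\mid n$, each of $\pm\theta^{n}$ occurs $g$ times. The L-polynomial is $(1-\varepsilon q^{n}T^{2})^{g}=(q^{n}T^{2}-\varepsilon)^{g}$.
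\item If $n$ is odd and $p\nmid n$, then $(s\zeta^{-k}\theta)^{n}=\eta(n)\theta^{n-1}\cdot s'\zeta^{-k'}\theta$, where $(s',k')=(s\eta(n),nk)$. The bijection $(s,k)\mapsto(s',k')$ preserves multiplicities. So the multiset of eigenvalues is multiplied by $\eta(n)(\varepsilon q)^{(n-1)/2}$, as claimed.\qed
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:aut}}\label{sec:aut}

As for the Suzuki curve \cite{HS}, it is useful to introduce a third function. Put $z\coloneqq x^{r+1}-y^{r}$. Raising \eqref{eq:curve} to the power $r$ gives
\begin{equation}\label{eq:z}
z^{q}-z=x^{r}(x^{q}-x).
\end{equation}
The functions $x$, $y$, $z$ are regular outside $Q_{\infty}$. By \eqref{eq:curve} and \eqref{eq:z}, their pole orders at $Q_{\infty}$ are $q$, $q+q_{0}$, $q+r$, respectively.

\begin{lemma}\label{lem:gap}
If $P\neq Q_{\infty}$, then no function on $\X$ has pole divisor $qP$.
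\end{lemma}

\begin{proof}
Let $u=x-x(P)$, a local parameter at $P$, and let $c=x(P)^{q}-x(P)$. Subtracting from \eqref{eq:curve} and \eqref{eq:z} their values at $P$, and reducing modulo $u^{q}$, one finds
\begin{align*}
\tilde{y}&\coloneqq y-y(P)-x(P)^{q_{0}}u\equiv u^{q_{0}}(u-c)\pmod{u^{q}},\\
\tilde{z}&\coloneqq z-z(P)-x(P)^{r}u\equiv u^{r}(u-c)\pmod{u^{q}}.
\end{align*}
Here $r+1<q$, and $q_{0}+1<q$ if $r>1$. Since $p$ is odd, $q_{0}\geqslant2r+1$. The function
$$
h\coloneqq u^{q_{0}-2r-1}\,\tilde{y}^{\,r-1}\cdot\begin{cases}\tilde{z}+cu,&\text{if $c=0$ or $r=1$},\\ \tilde{z}^{2},&\text{otherwise}\end{cases}
$$
is therefore regular outside $Q_{\infty}$.

In the first case, $h$ vanishes at $P$ to order
$$
(q_{0}-2r-1)+(r-1)(q_{0}+1)+(r+1)=q-1,
$$
and its pole order is
$$
(q_{0}-2r-1)q+(r-1)(q+q_{0})+(q+r)=2g-r(q-1)\leqslant2g-2.
$$
In the second case, $h$ vanishes at $P$ to order $(q_{0}-2r-1)+(r-1)q_{0}+2r=q-1$. As $r>1$, its pole order is
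$$
2g-r(q-1)+(q+r)=2g+2-(r-1)(q-2)\leqslant2g-2.
$$

By \eqref{eq:dx}, in both cases $h\,dx$ is a regular differential with a zero of order exactly $q-1$ at $P$. If $\varphi$ had pole divisor $qP$, then $\varphi h\,dx$ would have a simple pole at $P$ and no other pole. This contradicts the residue theorem.
\end{proof}

\begin{lemma}\label{lem:affine}
Every $\sigma\in\Aut(\X)$ satisfies $\sigma(x)=\alpha x+\beta$ for some $\alpha\in K^{\ast}$ and $\beta\in K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gap}, the pole divisor of $\sigma(x)$ is $qQ_{\infty}$. So $\sigma(x)-\alpha x\in\mathscr{L}((q-1)Q_{\infty})$ for some $\alpha\in K^{\ast}$. Since $Q_{\infty}$ is rational, this space has a basis of functions defined over $\F_{q}$. For such a function $\varphi$, the function $\varphi^{q}-\varphi$ vanishes at the $q^{2}$ points of $\X$ with $x,y\in\F_{q}$, and its pole order is less than $q^{2}$. Hence it is zero, and $\varphi$ is constant.
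\end{proof}

Let $\sigma$, $\alpha$, $\beta$ be as in Lemma \ref{lem:affine}, and put $\delta=\beta^{q}-\beta$. For $a\in\F_{q}$, one has $a^{1/r}=a^{q_{0}}$. Expanding $\sigma(f_{a})=f_{a}(\alpha x+\beta)$ then shows that its reduced form is
$$
a\alpha^{r+1}x^{r+1}-a^{q_{0}}\alpha^{q_{0}+1}x^{q_{0}+1}+\alpha\big(a\delta^{1/q_{0}}-a^{q_{0}}\delta^{1/r}\big)x.
$$
As $\sigma$ preserves $\wp(K(x,y))$, Proposition \ref{prop:curve} shows that this polynomial is some $f_{b}$. For $a=1$, the first two coefficients give $\alpha^{(r+1)q_{0}}=\alpha^{q_{0}+1}$, that is, $\alpha\in\F_{q}^{\ast}$. The last coefficient gives
$$
a\delta^{1/q_{0}}=a^{q_{0}}\delta^{1/r}\qquad\text{for all }a\in\F_{q}.
$$
If $t\geqslant2$, then $1<q_{0}<q$, and this forces $\delta=0$. If $t=1$, it says that $\delta\in\F_{p}$. In either case $\beta\in\mathcal{B}$.

Conversely, let $\alpha\in\F_{q}^{\ast}$, $\beta\in\mathcal{B}$, $\delta=\beta^{q}-\beta$, and $\gamma^{q}-\gamma=f(\beta)$. The image $(x',y')$ of $(x,y)$ under \eqref{eq:maps} generates $K(x,y)$ and satisfies
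$$
(y')^{q}-y'-f(x')=\delta^{q_{0}}(\alpha x)^{q}-\delta(\alpha x)^{q_{0}}=0.
$$
So the $q$ choices of $\gamma$ give $q$ automorphisms extending $x\mapsto\alpha x+\beta$. There are no other extensions, because $[K(x,y):K(x)]=q$. Hence the maps \eqref{eq:maps} are all the automorphisms of $\X$.

Finally, $\sigma\mapsto\alpha$ is a homomorphism $\Aut(\X)\to\F_{q}^{\ast}$ that maps $\mathbb{H}$ isomorphically onto $\F_{q}^{\ast}$. Its kernel $\mathbb{G}$ has order $q\cdot\#\mathcal{B}$, which is $q^{2}$ for $t\geqslant2$ and $p^{3}$ for $t=1$. The remaining assertions follow.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Example and Remarks}\label{sec:remarks}

\begin{example}
For $p=3$, one has $\theta=r\sqrt{-3}$, and Proposition \ref{prop:eigen} gives
$$
L_{\X/\F_{q}}(T)=\Big((1+qT^{2})(1+q_{0}T+qT^{2})^{2}\Big)^{g/3}.
$$
If moreover $t=1$, then by \eqref{eq:z} the curve $\X$ is the plane quartic $Z^{3}-Z=X^{4}-X^{2}$. It has $10$ points over both $\F_{3}$ and $\F_{9}$, it is maximal over $\F_{3^{6}}$, and it has $54$ automorphisms.
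\end{example}

\begin{remark}
The introduction of \cite{BC} also considers \eqref{eq:curve} for other values of $q=p^{m}$ and $q_{0}=p^{t}$, with $p=2$ allowed. Put $r=q/q_{0}$, and suppose that $1<r<q_{0}/2$. This means that $t<m<2t$, and that $m<2t-1$ if $p=2$. Then Subsection \ref{sub:curve} and Section \ref{sec:aut} apply without change, with $\mathcal{B}=\F_{q}$. So the automorphism group again consists of the $q^{2}(q-1)$ maps \eqref{eq:maps}. The Suzuki curve is the boundary case $q_{0}=2r$, where the exponent of $u$ in the function $h$ becomes negative.
\end{remark}

\begin{remark}
In \cite{BC}, the stabilizer of $Q_{\infty}$ is computed from the statement that $\{1,x,y\}$ is a basis of $\mathscr{L}((q+q_{0})Q_{\infty})$ \cite[Proposition 2.9]{BC}. That space is in fact larger, since it also contains $z=x^{r+1}-y^{r}$. The proof in Section \ref{sec:aut} does not need a basis for it.
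\end{remark}

\end{document}
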